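# Coherent field states entangle equally only if none of them entangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-level particle detectors that interact for a finite time with a coherent state of a free scalar field, at arbitrary coupling and amplitude. The spectra of the one-detector state, the two-detector state and its partial transpose agree with their vacuum values through third order in the coupling. This agreement fails at fourth order, and for gapped detectors it is never exact. We determine the closure of the set of spectra that coherent states can produce. It follows that a suitable coherent state switches spacelike entanglement harvesting off. Above a critical gap, another coherent state entangles the detectors at any given distance, including cases in which the vacuum leaves them separable.

## I. Introduction

The vacuum of a quantum field is entangled across spacelike separated regions [1]. Valentini [2] and Reznik [3] showed that two localized quantum systems can acquire some of this entanglement by coupling to the field, a process now called *entanglement harvesting*.

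Much is known about how harvesting depends on the detectors. Suitably designed switching functions make it possible at any distance [4]. The roles of the gap and spatial profile [5], the initial detector states [6] and the temporal profile [7] have been studied in detail. Gapless detectors cannot harvest at spacelike separation [8,9].

Simidzija and Martín-Martínez [10] examined the dependence on the field state. They proved that, to second order in the coupling $\lambda$, the spectra of the detector states and of the partial transpose are the same for all coherent states. Second-order invariance was later found for displaced squeezed states [11] and for the electromagnetic field [12]. For Dirac-delta switching the invariance holds at every coupling, but such detectors harvest nothing [13]. These results leave open what happens beyond second order, or in an intense coherent state, for detectors that do harvest.

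Here we answer that question. A coherent state bends the path of each detector's monopole on the Bloch sphere, and we show that the closure of the set of resulting paths consists of all curves whose speed is at most the gap. We then prove three things.

1. The spectra differ from their vacuum values by $O(\lambda^4(1+\bar n))$, where $\bar n$ is the mean particle number. The fourth-order change in the negativity is explicit, and is not identically zero whenever the vacuum entangles at leading order.
2. At every nonzero coupling and gap, generic coherent states give spectra different from those of the vacuum. The negativity is independent of the coherent state only if it is always zero.
3. Coherent states can both extinguish and activate harvesting.

Several of our tools are known. Trading a coherent state for a classical drive is Mollow's transformation [14]. Describing a driven qubit by a curve whose curvature is the drive is standard in quantum control [15,16]. Our argument for large distances uses the Reeh–Schlieder mechanism, in the spirit of [4,17]. The new step is to identify which curves the states of the field can produce, and to use this to compare coherent states at all couplings.

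Section II defines the model. Section III gives the reduction to curves and the results for one and two detectors, and Sec. IV concludes. Appendices A–E contain the longer proofs. We set $\hbar=c=1$.

## II. Setup

### A. Coherent states of the field

We consider the free field in $(n+1)$-dimensional Minkowski spacetime,

$$
\phi(\mathbf x,t)=\int\frac{d^n\mathbf k}{\sqrt{2(2\pi)^n\omega}}\left[a^\dagger_{\mathbf k}e^{i(\omega t-\mathbf k\cdot\mathbf x)}+\text{H.c.}\right],
\qquad \omega=\sqrt{|\mathbf k|^2+m_0^2}.
$$

The mass $m_0$ may vanish unless $n=1$. For $\alpha\in L^2(\mathbb R^n)$, the coherent state with amplitude $\alpha$ is $D_\alpha|0\rangle$, where

$$
D_\alpha=\exp\int d^n\mathbf k\,(\alpha a^\dagger_{\mathbf k}-\alpha^*a_{\mathbf k}).
$$

Its mean particle number is $\bar n=\|\alpha\|^2$. Open and dense sets of amplitudes refer to the $L^2$ norm.

### B. Detector-field interaction

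Two static Unruh-DeWitt detectors $\nu\in\{A,B\}$ start in their ground states. They have gaps $\Omega_\nu>0$ and couplings $\lambda_\nu>0$. We assume the following.

* The smearing functions $F_\nu$ are real, smooth and compactly supported, with $\int F_\nu=1$. A hyperplane strictly separates their supports.
* The switching function $\chi_\nu$ is bounded, positive almost everywhere on an interval $I_\nu=[s_\nu,s_\nu+T_\nu]$ with $T_\nu>0$, and zero elsewhere.

No causal relation between the detectors is assumed unless stated. We write $\eta_\nu=\lambda_\nu\chi_\nu$.

Detector $\nu$ couples to

$$
\Phi_\nu(t)=\int d^n\mathbf x\,F_\nu\phi=\int d^n\mathbf k\,[h_\nu e^{i\omega t}a^\dagger_{\mathbf k}+\text{H.c.}],
\qquad
h_\nu(\mathbf k)=\frac{\int d^n\mathbf x\,F_\nu e^{-i\mathbf k\cdot\mathbf x}}{\sqrt{2(2\pi)^n\omega}}.
$$

A displacement shifts this operator by a real function:

$$
D_\alpha^\dagger\Phi_\nu(t)D_\alpha=\Phi_\nu(t)+V_\nu(t),
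\qquad
V_\nu(t)=2\,\mathrm{Re}\int d^n\mathbf k\,h_\nu^*e^{-i\omega t}\alpha .
\tag{1}
$$

The dimensionless strength of the interaction is

$$
G=\sum_\nu\|h_\nu\|\int dt\,\eta_\nu(t).
$$

It is useful to allow general monopoles. Let $\boldsymbol\sigma$ be the Pauli matrices in the basis $\{|g\rangle,|e\rangle\}$. Let $\mathcal B$ be the set of pairs $\mathbf m=(\mathbf m_A,\mathbf m_B)$ of measurable functions $\mathbf m_\nu:I_\nu\to\mathbb R^3$ with $|\mathbf m_\nu|\le1$. The interaction-picture Hamiltonian

$$
H(t)=\sum_\nu\eta_\nu(t)\,\big(\mathbf m_\nu(t)\cdot\boldsymbol\sigma_\nu\big)\,\Phi_\nu(t)
$$

generates a unitary $U[\mathbf m]$. We denote by $\rho[\mathbf m]$ the final detector state when the initial state is $|gg\rangle|0\rangle$. This functional does not involve the gaps.

After fixing the phase of $|e\rangle$, the physical monopole is the great circle

$$
\mathbf m_\nu(t)=\mathbf c_{\Omega_\nu}(t)=\big(\cos\Omega_\nu(t-s_\nu),\ \sin\Omega_\nu(t-s_\nu),\ 0\big).
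$$

We write $\rho(\alpha)$ for the final state of these physical detectors when the field starts in $D_\alpha|0\rangle$. A single detector is described by dropping $B$ from $H$ and $G$.

**Lemma 1.** *We have $\rho[\mathbf m]=\sum_{j\ge0}\rho_j[\mathbf m]$, where $\rho_j$ is homogeneous of degree $2j$ in $\mathbf m$. On $\mathcal B$,*

$$
\|\rho_j[\mathbf m]\|_1\le\frac{(2G^2)^j}{j!},
\qquad
\|\rho_j[\mathbf m]-\rho_j[\mathbf m']\|_1\le2j\,\frac{(2G^2)^j}{j!}\,\|\mathbf m-\mathbf m'\|_\infty .
\tag{2}
$$

*The map $\mathbf m\mapsto\rho[\mathbf m]$ is weak-$\ast$ continuous on $\mathcal B$. If $\mathbf m$ depends on a real parameter and extends to an entire $L^\infty$-valued function of it, then $\rho[\mathbf m]$ also extends to an entire function.*

The proof is in Appendix A.

Let $\Gamma$ denote partial transposition on $B$. The negativity $\mathcal N(\rho)$ is the absolute value of the sum of the negative eigenvalues of $\rho^\Gamma$ [18]. For two qubits, $\rho$ is separable if and only if $\rho^\Gamma\ge0$ [19], and $\rho^\Gamma$ has at most one negative eigenvalue [20]. We abbreviate $\mathcal N(\rho(\alpha))$ to $\mathcal N(\alpha)$.

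## III. Results

By (1), the coherent state acts on detector $\nu$ as a classical drive $b_\nu=\eta_\nu V_\nu$. Suppress the label $\nu$. For any real $b\in L^1(I)$, define $u$ and $\boldsymbol\gamma_b$ by

$$
i\dot u=b\,(\mathbf c_\Omega\cdot\boldsymbol\sigma)\,u,\qquad u(s)=1,\qquad
\boldsymbol\gamma_b\cdot\boldsymbol\sigma=u^\dagger(\mathbf c_\Omega\cdot\boldsymbol\sigma)u .
$$

Let $\boldsymbol\gamma^\alpha$ be the pair of curves produced by the amplitude $\alpha$. In the interaction picture of the drives, $D_\alpha^\dagger U[\mathbf c]D_\alpha=(u_A\otimes u_B)U[\boldsymbol\gamma^\alpha]$, with $u_\nu$ evaluated at the final time. Hence

$$
\rho(\alpha)=(u_A\otimes u_B)\,\rho[\boldsymbol\gamma^\alpha]\,(u_A\otimes u_B)^\dagger .
\tag{3}
$$

Local unitaries do not change any of the spectra under study, so these depend only on $\boldsymbol\gamma^\alpha$.

The drive commutes with the instantaneous monopole. Therefore $\dot{\boldsymbol\gamma}_b\cdot\boldsymbol\sigma=u^\dagger(\dot{\mathbf c}_\Omega\cdot\boldsymbol\sigma)u$, and

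$$
|\dot{\boldsymbol\gamma}_b|=\Omega
$$

for every drive. Let $\mathcal C(\Omega_A,\Omega_B)$ be the set of pairs of curves $\boldsymbol\gamma_\nu:I_\nu\to S^2$ that start at $\mathbf e_x=(1,0,0)$ and have Lipschitz constant at most $\Omega_\nu$. By the Arzelà–Ascoli theorem it is compact in the uniform norm.

**Theorem 1.** *At any nonzero couplings, the uniform closure of $\{\boldsymbol\gamma^\alpha:\alpha\in L^2\}$ is $\mathcal C(\Omega_A,\Omega_B)$. Consequently, modulo local unitaries, the closure of the set of detector states obtained from coherent field states is $\{\rho[\boldsymbol\gamma]:\boldsymbol\gamma\in\mathcal C(\Omega_A,\Omega_B)\}$.*

*Proof.* Every $\boldsymbol\gamma^\alpha$ lies in the closed set $\mathcal C$. For the converse, Appendix B shows that the pairs $(\eta_AV_A,\eta_BV_B)$ are dense in $L^1(I_A)\oplus L^1(I_B)$. Duhamel's formula gives $\|\boldsymbol\gamma_b-\boldsymbol\gamma_{b'}\|_\infty\le2\|b-b'\|_1$. It thus suffices to approximate a single admissible curve $\boldsymbol\gamma$ by curves $\boldsymbol\gamma_b$ with arbitrary $b\in L^1$.

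Divide $I$ into steps of length $\tau\le\pi/\Omega$. The values of $\boldsymbol\gamma$ at consecutive division points are at spherical distance at most $\Omega\tau$. Some point of their perpendicular bisector is therefore at distance exactly $\Omega\tau/2$ from both. Joining them through that point gives a broken geodesic of speed exactly $\Omega$, which stays within $\Omega\tau$ of $\boldsymbol\gamma$.

Where $b=0$, the curve $\boldsymbol\gamma_b$ is a geodesic of speed $\Omega$. A pulse of area $\theta$ and vanishing width at time $t$ multiplies $u$ by $e^{-i\theta\mathbf c_\Omega(t)\cdot\boldsymbol\sigma}$. This fixes $\boldsymbol\gamma_b(t)$ and turns the velocity through an angle $2\theta$. One pulse at the start of each arc therefore reproduces the broken geodesic as the pulse widths tend to zero. The convergence is uniform because all the curves have the same Lipschitz constant.

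Letting $\tau\to0$ proves the first claim. The second follows from (3), Lemma 1 and compactness. ∎

For gapless or instantaneously switched detectors, the curves cannot move. This accounts for the exact invariance found in [13].

We need two more tools. The first describes weak coupling, uniformly in the amplitude. For $\mathbf m\in\mathcal B$, put $z_\nu=m_\nu^x+im_\nu^y$, and let

$$
W_{\mu\nu}(t,t')=\langle0|\Phi_\mu(t)\Phi_\nu(t')|0\rangle,\qquad
W_F(t,t')=\langle0|\mathcal T\,\Phi_A(t)\Phi_B(t')|0\rangle .
$$

Define

$$
\begin{aligned}
\mathcal L_{\mu\nu}&=\iint dt\,dt'\,\eta_\mu(t)z_\mu(t)\,\eta_\nu(t')z_\nu(t')^*\,W_{\nu\mu}(t',t),\\
\mathcal M&=-\iint dt\,dt'\,\eta_A(t)z_A(t)\,\eta_B(t')z_B(t')\,W_F(t,t').
\end{aligned}
$$

In the basis $\{|ge\rangle,|eg\rangle,|ee\rangle\}$, set

$$
S[z]=\begin{pmatrix}\mathcal L_{BB}&\mathcal X^*&0\\ \mathcal X&\mathcal L_{AA}&0\\0&0&0\end{pmatrix},
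\tag{4}
$$

where $\mathcal X=\mathcal L_{AB}$ when we study $\rho$, and $\mathcal X=\mathcal M$ when we study $\rho^\Gamma$. This is the usual second-order structure [5,6], with $e^{i\Omega t}$ replaced by $z(t)$. We write $z^\alpha$ for the functions associated with $\boldsymbol\gamma^\alpha$. Below, $C$ denotes absolute constants.

**Lemma 2.** *For all $\mathbf m\in\mathcal B$, the ordered eigenvalues of $\rho[\mathbf m]$ and of $\rho[\mathbf m]^\Gamma$ differ by at most $CG^4$ from those of the corresponding matrix $(1-\mathrm{Tr}\,S)\oplus S$. Moreover, $\|z^\alpha-z^0\|_\infty\le12\,G^2\bar n$.*

The proof is in Appendix C. The second tool applies at every coupling.

**Lemma 3.** *Let $P$ be a polynomial in the entries of the detector state that is invariant under local unitaries. If $P(\rho(\alpha))=p$ on a nonempty open set of amplitudes, then*

$$
P(\rho[0,0])=P(\rho[\mathbf e_x,0])=p .
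$$

*Proof.* The drives are real-linear in $\alpha$. Along any real line of amplitudes, the Dyson series of $u$ and $u^{-1}$ show that $\boldsymbol\gamma^\alpha$ is entire in the line parameter. By (3) and Lemma 1, so is $P(\rho(\alpha))$. Hence $P(\rho(\alpha))=p$ for all $\alpha$.

By Theorem 1, $P(\rho[\boldsymbol\gamma])=p$ on all of $\mathcal C(\Omega_A,\Omega_B)$. In particular,

$$
P(\rho[\mathbf c_{\Omega_A'},\mathbf c_{\Omega_B'}])=p\qquad\text{for }0\le\Omega_\nu'\le\Omega_\nu .
$$

The left side is entire in each $\Omega_\nu'$, so the identity holds for all real $\Omega_\nu'$. Now $\mathbf c_0=\mathbf e_x$, while the Riemann–Lebesgue lemma gives $\mathbf c_{\Omega'}\to0$ in the weak-$\ast$ sense as $\Omega'\to\infty$. Lemma 1 completes the proof. ∎

### A. Single detector

**Theorem 2.** *Let $E_i(\alpha)$ be the ordered eigenvalues of the final state of a single detector.*

*(i) For all couplings and amplitudes, $|E_i(\alpha)-E_i(0)|\le CG^4(1+\bar n)$.*

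*(ii) At every nonzero coupling and gap, the spectrum differs from its vacuum value on an open dense set of amplitudes.*

*Proof.* By the second part of Lemma 2,

$$
\|S[z^\alpha]-S[z^0]\|\le CG^2\|z^\alpha-z^0\|_\infty\le CG^4\bar n .
\tag{5}
$$

Part (i) follows from the first part of Lemma 2 and Weyl's inequality.

For (ii), we apply Lemma 3 to the purity. At $\mathbf m_A=0$ the purity is 1. At $\mathbf m_A=\mathbf e_x$, the commutators of the Hamiltonian at different times are multiples of the identity. Up to a phase, the evolution is then $e^{-i\sigma_xX_A}$, where

$$
X_\nu=\int dt\,\eta_\nu(t)\Phi_\nu(t).
$$

The detector has eigenvalues

$$
\tfrac12\big(1\pm e^{-2\langle X_A^2\rangle}\big).
\tag{6}
$$

Appendix B shows that $\langle X_A^2\rangle>0$, so this state is mixed. The purity therefore cannot be constant on any nonempty open set of amplitudes. This proves density, and openness follows from continuity. ∎

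Thus the entropy of a detector does depend on which coherent state it met, although for fixed $\alpha$ the eigenvalues are unchanged through third order.

### B. Two detectors

We begin with weak coupling. Let $\mathcal N_2[z]$ be minus the lowest eigenvalue of the upper $2\times2$ block of (4), with $\mathcal X=\mathcal M$. The vacuum entangles at leading order when $\mathcal N_2[z^0]>0$.

In that case, let $v=v_B|ge\rangle+v_A|eg\rangle$ be the corresponding unit eigenvector. Define

$$
\begin{aligned}
K_A(t)&=2\eta_A(t)z_A^0(t)\int dt'\Big[v_A^*v_B\,(\eta_Bz_B^0)(t')\,W_F(t,t')-|v_A|^2(\eta_Az_A^{0*})(t')\,W_{AA}(t',t)\Big],\\
K_B(t)&=2\eta_B(t)z_B^0(t)\int dt'\Big[v_A^*v_B\,(\eta_Az_A^0)(t')\,W_F(t',t)-|v_B|^2(\eta_Bz_B^{0*})(t')\,W_{BB}(t',t)\Big],
\end{aligned}
$$

and

$$
J_\nu(t)=\int_t^{s_\nu+T_\nu}dt'\,\mathrm{Im}\,K_\nu(t'),\qquad
\beta_\nu(t)=2\int_{s_\nu}^tdt'\,b_\nu(t')\sin\Omega_\nu(t-t').
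$$

Only $\beta_\nu$ depends on the amplitude.

**Theorem 3.** *(i) For all couplings and amplitudes, the ordered eigenvalues of $\rho(\alpha)$ and of $\rho(\alpha)^\Gamma$ differ from their vacuum values by at most $CG^4(1+\bar n)$.*

*(ii) Let both couplings be fixed multiples of $\lambda$, and suppose that $\mathcal N_2[z^0]>0$. For fixed $\alpha$ and $\lambda\to0$,*

$$
\mathcal N(\alpha)-\mathcal N(0)=Q+O(\lambda^5),
$$

$$
Q=\frac12\sum_\nu\int_{I_\nu}dt\left[J_\nu\Big(\frac{\dot\beta_\nu^2}{\Omega_\nu}-\Omega_\nu\beta_\nu^2\Big)-\beta_\nu^2\,\mathrm{Re}\,K_\nu\right].
\tag{7}
$$

*Here $Q$ is $\lambda^4$ times a quadratic form in $\alpha$, and this form is not identically zero.*

*Proof.* Part (i) follows from Lemma 2, Eq. (5) and Weyl's inequality. Equation (7) is derived in Appendix C.

Suppose that $Q$ vanished for every $\alpha$. It is continuous in $(b_A,b_B)\in L^1\oplus L^1$, so by Appendix B it would vanish for all drives. Any smooth $\beta_\nu$ supported in the interior of $I_\nu$ arises from the drive $b_\nu=(\ddot\beta_\nu+\Omega_\nu^2\beta_\nu)/2\Omega_\nu$.

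Take $\beta_\nu=\psi(t)\cos\ell t$ for a test function $\psi$, and set the other detector's drive to zero. As $\ell\to\infty$,

$$
\frac{Q}{\ell^2}\to\frac1{4\Omega_\nu}\int dt\,J_\nu\psi^2 .
$$

Hence $J_\nu=0$. Then (7) gives $\int\psi^2\,\mathrm{Re}\,K_\nu=0$ for all $\psi$, so $\mathrm{Re}\,K_\nu=0$ almost everywhere. But the definitions give

$$
\sum_\nu\int dt\,\mathrm{Re}\,K_\nu=-2v^\dagger S[z^0]v=2\mathcal N_2[z^0]>0,
$$

a contradiction. ∎

Part (i) extends the theorem of [10] by one order. It also shows that the leading-order invariance survives for growing amplitudes, provided that $\lambda^2\bar n\to0$.

That range cannot be extended to $\bar n\propto\lambda^{-2}$. The curves produced by the amplitude $\delta\alpha/\lambda$ do not depend on $\lambda$. If $Q(\alpha)\ne0$ and $\delta\neq0$ is small and fixed, Eq. (C3) and Lemma 2 show that this amplitude changes the $\lambda^2$ coefficient of the negativity.

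We now leave perturbation theory.

**Theorem 4.** *Fix any nonzero couplings and gaps.*

*(i) On an open dense set of amplitudes, the spectra of $\rho(\alpha)$, of $\rho(\alpha)^\Gamma$ and of both one-detector states all differ from their vacuum values.*

*(ii) For each $c>0$, the set $\{\alpha:\mathcal N(\alpha)=c\}$ is closed and nowhere dense.*

*In particular, all coherent states yield the same negativity if and only if none of them entangles the detectors.*

*Proof.* The state $\rho[0,0]$ is $|gg\rangle\langle gg|$. The state $\rho[\mathbf e_x,0]$ is the product of the mixed state with eigenvalues (6) and $|g\rangle\langle g|$.

By Lemma 3, neither $\mathrm{Tr}\,\rho^2=\mathrm{Tr}\,(\rho^\Gamma)^2$ nor the purity of $A$ is constant on a nonempty open set. The same holds for $B$ by symmetry. Each of these purities thus differs from its vacuum value on an open dense set. Intersecting these sets and using continuity of the spectra proves (i).

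For (ii), take $P(\rho)=\det(\rho^\Gamma+c\mathbb 1)$. Since $\rho^\Gamma$ has at most one negative eigenvalue, $P$ vanishes whenever $\mathcal N=c$. However, $P(\rho[0,0])=(1+c)c^3\ne0$. By Lemma 3, the closed set $\{\mathcal N=c\}$ has empty interior. ∎

To measure how unequal coherent states can be, define

$$
\mathcal N^*(\Omega_A,\Omega_B)=\sup_\alpha\mathcal N(\alpha).
$$

**Theorem 5.** *At any nonzero couplings,*

$$
\mathcal N^*(\Omega_A,\Omega_B)=\max_{\boldsymbol\gamma\in\mathcal C(\Omega_A,\Omega_B)}\mathcal N(\rho[\boldsymbol\gamma]).
\tag{8}
$$

*This quantity is nondecreasing in each gap, and is at least the vacuum negativity for any smaller gaps. As both gaps tend to infinity, with everything else fixed,*

$$
\mathcal N(0)\to0,\qquad
\mathcal N^*\to\mathcal N_\infty=\max_{\mathbf m\in\mathcal B}\mathcal N(\rho[\mathbf m]).
$$

*The limit $\mathcal N_\infty$ is strictly positive at every separation.*

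*Proof.* Equation (8) follows from Theorem 1. The sets $\mathcal C$ increase with the gaps and contain the great circles of all smaller speeds, which gives the next two claims. The vacuum negativity tends to zero because $\mathbf c_\Omega\to0$ in the weak-$\ast$ sense.

The set $\mathcal B$ is weak-$\ast$ compact and metrizable, so the maximum $\mathcal N_\infty$ exists by Lemma 1. To identify the limit, it suffices to show that the union of the sets $\mathcal C$ is weak-$\ast$ dense in $\mathcal B$.

Step functions are dense in $\mathcal B$. Every vector in the unit ball is a convex combination of two antipodal unit vectors, and rapid alternation between them converges weak-$\ast$ to that combination. Hence step functions with values in $S^2$ are dense. These are in turn $L^1$ limits of Lipschitz curves on $S^2$ that start at $\mathbf e_x$.

Positivity of $\mathcal N_\infty$ is proved in Appendix D. ∎

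The last theorem concerns spacelike separation, where the detectors cannot become entangled by communicating.

**Theorem 6.** *Suppose that the regions $I_\nu\times\mathrm{supp}\,F_\nu$ are spacelike separated, and fix any nonzero couplings.*

*(i) For all gaps, a nonempty open set of coherent states leaves the detectors separable. The values of $\mathcal N(\alpha)$ form an interval that contains $0$ and has supremum $\mathcal N^*$.*

*(ii) For equal gaps $\Omega$, there is a critical value $0<\Omega_c<\infty$ such that some coherent state entangles the detectors if and only if $\Omega>\Omega_c$.*

*(iii) Let both switching functions be the indicator of $[0,T]$, let the gaps be equal, and let $F_B(\mathbf x)=F_A(\mathbf x-\mathbf d)$. There is a distance $d_0$, independent of the couplings, with the following property. If $|\mathbf d|>d_0$, then for all sufficiently large gaps the vacuum leaves the detectors separable, while some coherent state entangles them.*

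*Proof.* Consider the constant curves $(\mathbf e_x,\mathbf e_x)$. The operators $X_A$ and $X_B$ commute, and up to a phase the evolution is $e^{-i\sigma_x^AX_A}e^{-i\sigma_x^BX_B}$. By Appendix B, their joint vacuum distribution $p(x,y)$ is a nondegenerate Gaussian. With $|\psi_x\rangle=\cos x\,|g\rangle-i\sin x\,|e\rangle$, we obtain

$$
\rho[\mathbf e_x,\mathbf e_x]^\Gamma=\iint dx\,dy\;p(x,y)\,|\psi_x\rangle\langle\psi_x|\otimes|\psi_{-y}\rangle\langle\psi_{-y}| .
$$

This reproduces the known separability of gapless detectors [8,9]. In addition, the matrix is strictly positive, since $p>0$ everywhere and the vectors $\psi_x\otimes\psi_{-y}$ span $\mathbb C^4$.

By Lemma 1 there is an $r>0$, independent of the gaps, such that $\rho[\boldsymbol\gamma]$ is separable whenever both curves are at uniform distance less than $r$ from $\mathbf e_x$. The amplitudes with this property form an open set, which is nonempty by Theorem 1. Continuity of $\mathcal N$ on the connected space $L^2$ completes (i).

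If $\Omega T_\nu<r$ for both detectors, every curve in $\mathcal C$ has this property, so $\mathcal N^*=0$. By Theorem 5, $\mathcal N^*(\Omega,\Omega)$ is nondecreasing and eventually positive. Thus

$$
\Omega_c=\inf\{\Omega:\mathcal N^*(\Omega,\Omega)>0\}
$$

is positive and finite. Any curve of speed at most $\Omega_c$ is a uniform limit of the slower curves $\boldsymbol\gamma(s+\kappa(t-s))$ as $\kappa\uparrow1$. Hence $\mathcal N^*(\Omega_c,\Omega_c)=0$, which proves (ii).

Part (iii) follows from (ii) and the separability of the vacuum outcome, which is proved in Appendix E. ∎

## IV. Conclusions

A coherent field state steers a detector's monopole on the Bloch sphere, and up to closure its only constraints are the starting point and a speed limit set by the gap. At weak coupling, the resulting change in the spectra is of order at most $\lambda^4(1+\bar n)$. This explains the second-order invariance of [10] and fixes its range of validity.

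Beyond that range, gapped detectors with finite interaction times distinguish coherent states. Without changing the detectors, their switching or the connected correlation functions of the field, a displacement can remove all spacelike harvested entanglement. It can also produce entanglement where the vacuum gives none.

Our bounds require spatially extended detectors, since $G$ diverges in the pointlike limit. Theorems 2(i) and 3(i) use only $G<\infty$, and so also cover Gaussian profiles. The other theorems were proved for compact supports. We have not estimated $\Omega_c$ or the field energy needed to approach the optimum (8), and both may be very large for distant detectors.

## Appendix A: Convergence and continuity of the Dyson series

A product of $r$ smeared fields is a sum of $2^r$ monomials in creation and annihilation operators. On the $N$-particle sector, each monomial has norm at most

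$$
\sqrt{(N+r)!/N!}\;\prod\|h_\nu\|\le\sqrt{r!\,2^{N+r}}\;\prod\|h_\nu\| .
$$

Let $\hat N$ be the number operator. For $p\ge0$, the $r$th Dyson term therefore obeys

$$
\big\|e^{p\hat N}U^{(r)}e^{-(p+1)\hat N}\big\|\le\frac{(2\sqrt2\,e^pG)^r}{\sqrt{r!}} .
\tag{A1}
$$

The series converges on the space $\mathcal D=\bigcap_p\mathrm{Dom}\,e^{p\hat N}$, maps it continuously to itself, and solves the Schrödinger equation there. The solution preserves norms and is inverted by the backward evolution, so it extends to a unitary. The same estimate shows that displacements preserve $\mathcal D$. Uniqueness of solutions then justifies the factorization leading to (3).

Odd orders of $\rho[\mathbf m]$ vanish in the vacuum. At order $2j$, Wick's theorem gives $(2j-1)!!$ pairings, and each contraction is bounded by $\|h_\mu\|\|h_\nu\|$. Hence

$$
\|\rho_j\|_1\le(2j-1)!!\sum_{r=0}^{2j}\frac{G^{2j}}{r!\,(2j-r)!}=\frac{(2G^2)^j}{j!}.
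$$

Replacing the $2j$ factors of $\mathbf m$ one at a time gives the second bound in (2).

Each entry of $\rho_j$ is a finite sum of integrals of products $m^{i_1}(t_1)\cdots m^{i_{2j}}(t_{2j})$ against $L^1$ kernels. If a kernel is a product of one-variable functions, its integral is weak-$\ast$ continuous. Such kernels span a dense subspace of $L^1$, so $\rho_j$ is weak-$\ast$ continuous on $\mathcal B$. The sum over $j$ converges uniformly.

Finally, the same polynomials define $\rho_j$ for complex $\mathbf m$. The bound on $\rho_j$ then holds with $G$ multiplied by $\sup\|\mathbf m_\nu\cdot\boldsymbol\sigma\|$. The series thus converges uniformly on bounded sets, which proves analyticity.

## Appendix B: Independence of the two drives

Write $\hat f(\omega)=\int dt\,f(t)e^{i\omega t}$. We claim that if $f_A,f_B$ are integrable and compactly supported, then

$$
\hat f_A(\omega)h_A(\mathbf k)+\hat f_B(\omega)h_B(\mathbf k)=0\ \text{ for almost all }\mathbf k
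\quad\Longrightarrow\quad f_A=f_B=0 .
\tag{B1}
$$

Evaluate the hypothesis at $\mathbf k$ and $-\mathbf k$. The resulting linear system has determinant

$$
h_A(\mathbf k)h_B(-\mathbf k)-h_A(-\mathbf k)h_B(\mathbf k).
$$

Up to a nonzero factor, this is the Fourier transform of $\Lambda(\mathbf x)-\Lambda(-\mathbf x)$, where

$$
\Lambda(\mathbf x)=\int d^n\mathbf y\,F_A(\mathbf x+\mathbf y)F_B(\mathbf y).
$$

The function $\Lambda$ has integral 1. Since a hyperplane separates the detectors, it is supported in an open half-space whose boundary contains the origin. It is therefore not even, and the determinant is nonzero on an open set. The entire functions $\hat f_\nu$ then vanish on an interval, which proves (B1).

Suppose that the real subspace of pairs $(\eta_AV_A,\eta_BV_B)$ were not dense in $L^1\oplus L^1$. By the Hahn–Banach theorem there would be real bounded functions $y_\nu$, not both zero, with $\sum_\nu\int y_\nu\eta_\nu V_\nu=0$ for all $\alpha$. By (1), the functions $f_\nu=\eta_\nu y_\nu$ would satisfy the hypothesis of (B1). Since $\eta_\nu>0$ almost everywhere on $I_\nu$, this is a contradiction.

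Also by (B1), the vectors $X_\nu|0\rangle$, whose one-particle wavefunctions are $\hat\eta_\nu h_\nu$, are linearly independent. Thus $\langle X_\nu^2\rangle>0$, and the covariance matrix of $X_A$ and $X_B$ is nondegenerate.

## Appendix C: Spectra at weak coupling

**Proof of Lemma 2.** The first assertion is trivial when $G$ exceeds a fixed constant, so let $G$ be small. Write $R=\rho[\mathbf m]$ or $\rho[\mathbf m]^\Gamma$ in blocks relative to $|gg\rangle$:

$$
R=\begin{pmatrix}1-\mathrm{Tr}\,\Sigma&w^\dagger\\w&\Sigma\end{pmatrix},\qquad w,\Sigma=O(G^2).
$$

We first identify $\Sigma$ at second order. The terms of $\rho_1$ containing $U^{(2)}$ occupy only the $gg$ row and column, and give $\langle ee|\rho_1|gg\rangle=\mathcal M$. The term containing $U^{(1)}$ on both sides has no $ee$ row or column, and gives the entries $\mathcal L_{\mu\nu}$. Partial transposition exchanges the $(eg,ge)$ and $(ee,gg)$ entries. In both cases, therefore, $\Sigma=S[z]+O(G^4)$.

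Conjugate $R$ by the unitary

$$
\exp\begin{pmatrix}0&w^\dagger\\-w&0\end{pmatrix}.
$$

The lower block becomes $\Sigma-ww^\dagger+O(G^6)$, and the off-diagonal blocks become $O(G^4)$. A second rotation of the same kind removes the latter up to $O(G^6)$. By Weyl's inequality, the three small eigenvalues of $R$ are, up to $O(G^6)$, those of

$$
S[z]+Z[\mathbf m].
\tag{C1}
$$

Here $Z$ is the fourth-order part of $\Sigma-ww^\dagger$. By (2),

$$
\|Z[\mathbf m]\|\le CG^4,\qquad
\|Z[\mathbf m]-Z[\mathbf m']\|\le CG^4\|\mathbf m-\mathbf m'\|_\infty .
$$

The large eigenvalue is fixed by the trace. This proves the first assertion.

For the second, let $\Theta=\|b_\nu\|_1$. Equation (1) gives $\Theta\le2G\sqrt{\bar n}$. Expand $u^\dagger(\mathbf c\cdot\boldsymbol\sigma)u$ in nested commutators. The $r$th term has norm at most $(2\Theta)^r/r!$. It contains $r+1$ off-diagonal matrices, so it is diagonal for odd $r$. Only even orders contribute to $z$, and

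$$
|z^\alpha-z^0|\le\min\{2,\cosh2\Theta-1\}\le3\Theta^2\le12\,G^2\bar n .
$$

**Derivation of (7).** Fix $\alpha$, so that $\|\boldsymbol\gamma^\alpha-\boldsymbol\gamma^0\|_\infty=O(\lambda)$ and $z^\alpha-z^0=O(\lambda^2)$. The two matrices $Z$ in (C1) then differ by $O(\lambda^5)$.

The eigenvalue $-\mathcal N_2[z^0]$ of $S[z^0]$ is simple, and is separated from the others by a gap of order $\lambda^2$. For both $\alpha$ and the vacuum, (C1) is an $O(\lambda^4)$ perturbation of $S[z^0]$. First-order perturbation theory gives

$$
\mathcal N(\alpha)-\mathcal N(0)=-v^\dagger\big(S[z^\alpha]-S[z^0]\big)v+O(\lambda^5).
$$

Write $z_\nu^\alpha=z_\nu^0(1+\varepsilon_\nu)$. Differentiating $\mathcal L_{\nu\nu}$ and $\mathcal M$ turns this into

$$
\mathcal N(\alpha)-\mathcal N(0)=\sum_\nu\mathrm{Re}\int dt\,K_\nu\varepsilon_\nu+O(\lambda^5).
\tag{C2}
$$

It remains to compute $\varepsilon$. Define $\mathbf q\cdot\boldsymbol\sigma=u^\dagger\sigma_zu$. The Pauli commutation relations give

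$$
\ddot{\boldsymbol\gamma}+\Omega^2\boldsymbol\gamma=-2\Omega b\,\mathbf q,\qquad
\dot{\mathbf q}=\frac{2b}{\Omega}\dot{\boldsymbol\gamma}.
$$

Initially $\gamma_z=\dot\gamma_z=0$ and $q_z=1$. Hence $q_z=1+O(\Theta^2)$, and

$$
\gamma_z=-\beta+O(\Theta^3),\qquad\dot\gamma_z=-\dot\beta+O(\Theta^3).
$$

Put $z=\sqrt{1-\gamma_z^2}\,e^{i\vartheta}$. For small $\Theta$ we have $\dot\vartheta>0$, and the speed constraint reads

$$
\frac{\dot\gamma_z^2}{1-\gamma_z^2}+(1-\gamma_z^2)\dot\vartheta^2=\Omega^2 .
$$

Solving for $\dot\vartheta$ and integrating yields

$$
\varepsilon(t)=-\frac{\beta^2}2-\frac i2\int_s^tdt'\Big(\frac{\dot\beta^2}{\Omega}-\Omega\beta^2\Big)+O(\Theta^4).
$$

Substituting into (C2) and exchanging the two integrations gives (7). The same first variation, taken at fixed coupling, gives

$$
\mathcal N_2[z^{\delta\alpha}]=\mathcal N_2[z^0]+\delta^2Q(\alpha)+O(\delta^4).
\tag{C3}
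$$

## Appendix D: Positivity of $\mathcal N_\infty$

Choose disjoint subintervals $I_\nu'\subset I_\nu$ of positive length. After relabelling the detectors if necessary, $I_A'$ is later than $I_B'$. For bounded complex functions $z_\nu$ supported in $I'_\nu$, put $f_\nu=\eta_\nu z_\nu$. Then

$$
\mathcal L_{\nu\nu}=\|\hat f_\nu(\omega)h_\nu\|^2,\qquad
\mathcal M=-\int d^n\mathbf k\,\hat f_A(-\omega)\hat f_B(\omega)\,h_A^*h_B .
$$

We use the following density property. If $\mathsf m$ is a finite measure on $\mathbb R$ whose support is bounded below, then the functions $\hat f_\nu$ are dense in $L^2(\mathsf m)$.

Indeed, suppose that $\xi$ is orthogonal to all of them. Then

$$
\Xi(t)=\int d\mathsf m(\omega)\,\xi(\omega)^*e^{i\omega t}
$$

vanishes on $I_\nu'$. It is holomorphic in the upper half-plane and continuous up to the real axis. By Schwarz reflection it vanishes identically, so $\xi=0$.

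Since $\int F_\nu=1$, there is a ball $\mathcal U$ centered at $\mathbf k=0$ on which $\mathrm{Re}\,h_A^*h_B>0$. Let $\kappa=|\int_{\mathcal U}h_A^*h_B|>0$, and fix $\epsilon>0$.

First let $\mathsf m$ be the sum of two measures: the image of $|h_A|^2d^n\mathbf k$ under $\mathbf k\mapsto\omega$, and the image of its restriction to $\mathcal U$ under $\mathbf k\mapsto-\omega$. Approximating the indicator of the negative half-line, we find $f_A$ with

$$
\|\hat f_A(\omega)h_A\|<\epsilon,\qquad
\|(\hat f_A(-\omega)-1)\,1_{\mathcal U}h_A\|<\epsilon .
$$

Next, $1_{\mathcal U}$ is a function of $\omega$. Applying the density property to the image of $|h_B|^2d^n\mathbf k$, we find $f_B$ with

$$
\|(\hat f_B(\omega)-1_{\mathcal U})h_B\|<\frac{\epsilon}{1+\|f_A\|_1}.
$$

Since $|\hat f_A|\le\|f_A\|_1$, the Cauchy–Schwarz inequality gives

$$
|\mathcal M|\ge\kappa-\epsilon(\|h_A\|+\|h_B\|),\qquad
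\sqrt{\mathcal L_{AA}\mathcal L_{BB}}\le\epsilon(\|h_B\|+\epsilon).
$$

For small $\epsilon$ we thus have $|\mathcal M|^2>\mathcal L_{AA}\mathcal L_{BB}$, which means $\mathcal N_2[z]>0$.

Finally, take $\mathbf m_\nu=\delta\,(\mathrm{Re}\,z_\nu,\mathrm{Im}\,z_\nu,0)$, which lies in $\mathcal B$ for small $\delta>0$. Absorbing $\|\mathbf m\|_\infty$ into the couplings in Lemma 2 gives

$$
\mathcal N(\rho[\mathbf m])=\delta^2\mathcal N_2[z]+O(\delta^4).
$$

This is positive for small $\delta$, whatever the physical couplings are.

## Appendix E: Separability in the vacuum at large gap

Take the setting of Theorem 6(iii), with $|\mathbf d|$ large enough for spacelike separation. The evolution factorizes as $U_AU_B$. Write

$$
U_\nu(t)|g\rangle=|g\rangle A_g^\nu(t)+|e\rangle A_e^\nu(t).
$$

By (A1), the field operators $A^\nu_g(t)$ and $A^\nu_e(t)$ act continuously on $\mathcal D$, uniformly in $t$ and $\Omega$. So do $\Phi_\nu$, $\dot\Phi_\nu$ and $\ddot\Phi_\nu$, because $F_\nu$ is smooth. Operator estimates below are meant in this sense.

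Suppressing $\nu$, the equations of motion are

$$
i\dot A_e=\lambda e^{i\Omega t}\Phi A_g,\qquad i\dot A_g=\lambda e^{-i\Omega t}\Phi A_e,
$$

with $A_g(0)=1$ and $A_e(0)=0$. Integration by parts gives

$$
A_e(t)=-\frac\lambda\Omega\Big[e^{i\Omega t'}\Phi A_g\Big]_0^t+\frac\lambda\Omega\int_0^tdt'\big(e^{i\Omega t'}\dot\Phi A_g-i\lambda\Phi^2A_e\big).
$$

Thus $A_e=O(\Omega^{-1})$, and then $A_g=1+O(\Omega^{-1})$. Inserting these estimates and integrating $e^{i\Omega t'}\dot\Phi$ by parts shows that the last integral is $O(\Omega^{-1})$. Therefore

$$
\frac{\Omega}{\lambda_\nu}A^\nu_e(T)=Y^\nu_e+O(\Omega^{-1}),\qquad
Y^\nu_e=\Phi_\nu(0)-e^{i\Omega T}\Phi_\nu(T).
$$

Set $Y_g^\nu=1$ and $\Delta=\mathrm{diag}(1,\Omega/\lambda_A)\otimes\mathrm{diag}(1,\Omega/\lambda_B)$. Then

$$
\Delta\rho(0)\Delta=\mathcal G+O(\Omega^{-1}),\qquad
\mathcal G_{ab,a'b'}=\big\langle Y^A_{a'}Y^B_{b'}0\,\big|\,Y^A_aY^B_b0\big\rangle .
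$$

By Wick's theorem, $\mathcal G$ equals $\mathrm{diag}(1,\ell)\otimes\mathrm{diag}(1,\ell)$ plus terms containing a contraction between $A$ and $B$. Here

$$
\ell=\int d^n\mathbf k\,|h_A|^2\big|1-e^{i(\Omega+\omega)T}\big|^2
\ge2\|h_A\|^2-2\Big|\int d^n\mathbf k\,|h_A|^2e^{i\omega T}\Big|>0 .
$$

The lower bound is independent of $\Omega$. It is strictly positive because $e^{i\omega T}$ is not almost everywhere constant on the support of $h_A$.

The contractions between the detectors are combinations, with coefficients of modulus one, of the integrals

$$
\int d^n\mathbf k\,|h_A|^2e^{i\omega\tau}e^{\pm i\mathbf k\cdot\mathbf d},\qquad\tau\in\{0,\pm T\}.
$$

These do not depend on $\Omega$, and they tend to zero as $|\mathbf d|\to\infty$ by the Riemann–Lebesgue lemma. Hence there is a $d_0$, independent of the couplings, such that for $|\mathbf d|>d_0$ the matrix $\mathcal G^\Gamma$ is bounded below by a positive constant uniformly in $\Omega$.

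Since $\Delta$ is real and diagonal and is a product of local matrices,

$$
\Delta\rho(0)^\Gamma\Delta=\mathcal G^\Gamma+O(\Omega^{-1}).
$$

The right side is positive for all sufficiently large $\Omega$, so $\rho(0)$ is separable.
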